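# Neutral pion condensation and muon production in ultra-high energy cosmic ray collisions

Claude

*Autonomous unpublished manuscript*

**Abstract**—The pion-laser model has been used to argue that Bose–Einstein condensation (BEC) in collisions of ultra-high energy cosmic rays can contribute to the muon excess in air showers. That estimate applies a dilute-gas formula where the multiplicity sum of the model diverges. Here the model is completed by energy conservation with the physical pion masses and solved to all orders of symmetrization. Above threshold the charged multiplicity stays bounded however much energy is available, and the surplus goes into neutral pions. For large sources the limiting spectra are found on both sides of the threshold. The condensate remains neutral when charge and isospin are conserved exactly in production. For a large Gaussian source the charged yield never grows by more than the factor $\zeta(3)$, and above threshold it is at most $\zeta(3)n_c/n_0$ times the unsymmetrized yield. At unchanged fireball energy, symmetrization in the first interaction shifts the muon $z$-scale by less than $+0.05$. For $n_0>\zeta(3)n_c$ the shift is negative.

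## 1. Introduction

Air showers initiated by ultra-high energy cosmic rays (UHECR) probe multiparticle production beyond the reach of colliders, and they contain more muons than simulations predict [1, 2]. The excess is quoted on a logarithmic scale $z$, on which simulated proton and iron showers lie at 0 and 1. Conventional retuning of the interaction models leaves limited room for more muons [3]. Collective mechanisms are therefore of interest.

One candidate is the pion laser of Pratt [4], formulated for wave packets by Csörgő and Zimányi [5]. A source emits a Poisson number of pions with mean $n_0$, and the state is then symmetrized. The mean multiplicity becomes infinite when $n_0$ reaches a critical value $n_c$. Below that value the model is solved completely [5–7].

Okorokov [8] found that heavy-ion collisions above $10^{17}$ eV per nucleon can pass this threshold, while $p+p$ collisions do not. He obtained a pion excess of the same order as the muon excess, $\Delta z\sim0.2$–$1.0$. This estimate, repeated in [9], appears to be the only quantitative one available. It uses the first two terms of a series that diverges for $n_0\ge n_c$. In that region the model has no normalizable state until a conservation law is added, so even the sign of the effect remains to be determined.

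Several related results are known. Energy constraints were discussed in [7, 10], and condensation of an ideal pion gas at fixed energy and multiplicity in [11]. With equal masses, a condensate has a broadly distributed neutral fraction with mean $1/3$ [7, 12]. The closest observation is due to Begun and Florkowski [13]. They noted that $\pi^0$, being lighter, condenses first in thermal fits, and then imposed equal yields on grounds of isospin symmetry.

In the present work the energy-conserving pion laser is solved above threshold. The mass difference is shown to fix the composition of the condensate, even for isosinglet production. The charged-pion and muon yields then follow, and the effect of condensation has the sign opposite to that found in [8].

## 2. Phenomenology for BEC with conserved energy

Let $\hat\rho$ be the one-pion density matrix and put $g=n_0\hat\rho$, where $n_0$ refers to one charge state. For a one-particle operator $A$, let $\Gamma(A)$ act as $A^{\otimes n}$ on symmetric $n$-particle states. Then $\Gamma(A)\Gamma(B)=\Gamma(AB)$, and $0\le A\le B$ implies $\Gamma(A)\le\Gamma(B)$. For trace-class $A$ with $\|A\|<1$ [14],

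$$
\operatorname{Tr}\Gamma(A)=\frac1{\det(1-A)}=\exp\sum_{l\ge1}\frac{\operatorname{Tr}A^l}{l}. \tag{1}
$$

The symmetrized Poisson source is the unnormalized state $\Gamma(g)$ [6]. The Gaussian source of [5, 8] has the kernel

$$
g(\mathbf p,\mathbf p')=\frac{n_0}{(2\pi\sigma^2)^{3/2}}\exp\Big[-\frac{p^2+p'^2}{4\sigma^2}-\frac{R^2}{2}(\mathbf p-\mathbf p')^2\Big]. \tag{2}
$$

In the notation of [8], $\sigma^2=m_\pi T_{\rm eff}$, $R=R_{\rm eff}$ and $X=2\sigma^2R^2$. The largest eigenvalue is $\|g\|=n_0/n_c$, with $n_c=[(1+\sqrt{1+2X})/2]^3$. Its eigenfunction has $\langle p^2\rangle=3\sigma^2/\sqrt{1+2X}$ [5, 7]. The mean multiplicity is

$$
\langle n\rangle=\sum_{l\ge1}\operatorname{Tr}g^l=n_0+\frac{n_0^2}{(1+2X)^{3/2}}+\dots \tag{3}
$$

For $X\gg1$ the two terms displayed are the formula used in [8]. The full sum is infinite for $n_0\ge n_c$.

**Conservation laws.** All three charge states are produced by the same source, $G=g\otimes1_3$. Their energies are $\omega_a=\sqrt{p^2+m_a^2}$, $a=0,\pm$, with $m_\pm=139.57$ MeV and $m_0=134.98$ MeV. Write $\Delta m=m_\pm-m_0$. Let $H$ be the total pion energy and $W$ the energy available in the fireball frame. For a function $F$ of the pion momenta and charges, define

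$$
\langle F\rangle_W=\frac{\operatorname{Tr}[\theta(W-H)\,F\,\Pi\,\Gamma(G)]}{Z(W)},\qquad Z(W)=\operatorname{Tr}[\theta(W-H)\,\Pi\,\Gamma(G)]. \tag{4}
$$

The projector $\Pi$ imposes internal conservation laws on production. It is the identity, the projector on zero charge, or the projector $\Pi_{I=0}$ on zero isospin. Each of these commutes with $\Gamma(G)$, so

$$
0\le\Pi_{I=0}\Gamma(G)\le\Pi\,\Gamma(G)\le\Gamma(G). \tag{5}
$$

At most $W/m_0$ pions contribute to (4), which is therefore well defined for every $n_0$.

For $\Pi=1$, isolating the permutation cycle that contains the observed pion gives the exact replacement of (3):

$$
\frac{dN_a}{d^3p_1}=\sum_{l\ge1}\int d^3p_2\cdots d^3p_l\;g(\mathbf p_1,\mathbf p_2)\cdots g(\mathbf p_l,\mathbf p_1)\,\frac{Z\big(W-\sum_i\omega_a(p_i)\big)}{Z(W)}. \tag{6}
$$

The function $Z$ is nondecreasing and $\omega_\pm>\omega_0$. For a positive kernel such as (2), the $\pi^\pm$ spectra therefore never exceed the $\pi^0$ spectrum, at any size and energy. Above threshold the difference becomes large. Define

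$$
A_a(s)=e^{-s\omega_a/2}\,g\,e^{-s\omega_a/2}.
$$

**Proposition 1 (source of any size).** *Let $\Pi=1$ and $\lambda=\|g\|>1$. Let $b>0$ be the unique solution of $\|A_0(b)\|=1$, and assume that this eigenvalue is simple, as it is for a positive kernel. Then the mean charged multiplicity is bounded uniformly in $W$, and the mean energy of the neutral pions is $W-O(1)$.*

*As $W\to\infty$, the momentum distribution of each charged species converges to that of the normalized state $\Gamma(A_\pm(b))$. The largest mode occupation in this state is at most*

$$
\frac{2\bar\omega_0(\bar\omega_0+\Delta m)}{(m_\pm^2-m_0^2)\ln\lambda}, \tag{7}
$$

*where $\bar\omega_0$ is the mean of $\omega_0$ in the leading eigenfunction of $g$.*

*Proof.* Let $Z_0(W)$ be the partition function of the neutral pions alone. By (1), its Laplace transform is $1/[s\det(1-A_0(s))]$ for $\operatorname{Re}s>b$. The determinant is analytic for $\operatorname{Re}s>0$. It has a simple zero at $s=b$, because the leading eigenvalue has a negative derivative there.

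A zero at $s=b+i\tau$ requires $A_0(b)Uv=v$ for some $v\ne0$, where $U=e^{-i\tau\omega_0}$. Since $0\le A_0(b)\le1$, equality of the norms forces $Uv=v$. This is impossible for $\tau\neq0$, as $\omega_0$ has a purely continuous spectrum.

The Wiener–Ikehara theorem [15] states that a nonnegative nondecreasing function is asymptotic to $Ce^{bW}$ if its Laplace transform converges for $\operatorname{Re}s>b$ and, after subtraction of $C/(s-b)$, extends continuously to $\operatorname{Re}s=b$. Hence $Z_0(W)\sim Ce^{bW}$ with $C>0$, and

$$
\frac{Z_0(W-E)}{Z_0(W)}\to e^{-bE},\qquad \frac{Z_0(W-E)}{Z_0(W)}\le C'e^{-bE}\quad(W,E\ge0).
$$

This ratio multiplies the weight of a charged configuration of energy $E$. Compactness of $g$ and $\omega_\pm>\omega_0$ give $\alpha\equiv\|A_\pm(b)\|<1$. The charged weights multiplied by $e^{-bE}$ are therefore summable, with all moments of $E$. Dominated convergence gives the limiting distribution and the uniform bound. It also gives $Z(W)\sim C''e^{bW}$. Thus $\operatorname{Prob}(W-H\ge E)=Z(W-E)/Z(W)$ decays exponentially in $E$, uniformly in $W$, and the neutral pions carry $W-O(1)$.

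To prove (7), note that a positive operator $A$ with eigenvector $\phi$ and eigenvalue $\alpha$ satisfies $A\ge\alpha|\phi\rangle\langle\phi|$. By Jensen's inequality,

$$
\|e^{u/2}Ae^{u/2}\|\ge\alpha\, e^{\langle u\rangle_\phi}
$$

for a real function $u(\mathbf p)$. Applied to $g$ with $u=-b\omega_0$, this gives $b\ge\ln\lambda/\bar\omega_0$. Applied to $A_\pm(b)$ with $u=b\omega_\pm$, together with $\alpha\ge e^{-b\Delta m}$, it gives $\langle\omega_\pm\rangle_\phi\le\bar\omega_0+\Delta m$. Finally take $u=b(\omega_\pm-\omega_0)\ge b(m_\pm^2-m_0^2)/2\omega_\pm$. Then

$$
\ln\frac1\alpha\ge\frac{b(m_\pm^2-m_0^2)}{2(\bar\omega_0+\Delta m)}.
$$

The occupation is $\alpha/(1-\alpha)\le1/\ln(1/\alpha)$, which proves (7). ∎

**Large sources.** In nuclear collisions $n_0$, $n_c$ and $W$ are large together. Consider a family of sources labelled by a volume $V\to\infty$, with $W=wV$ and $w>0$ fixed. Write $\int=\int d^3\xi\,d^3p/(2\pi)^3$, where $\boldsymbol\xi$ is the scaled position.

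The family is called a *large source* with phase-space density $f(\boldsymbol\xi,\mathbf p)$ if $f\not\equiv0$ is continuous, $0\le f\le Ce^{-c(\xi+p)}$, and

$$
\frac{\operatorname{Tr}(gu)^l}{V}\to\int(fu)^l\quad(l\ge1),\qquad \limsup\|u^{1/2}gu^{1/2}\|\le\max(fu) \tag{8}
$$

for every continuous $u(\mathbf p)\ge0$ that is $O(e^{cp/2})$.

The Gaussian source qualifies, with

$$
V=R^3,\qquad f=y\,e^{-\xi^2/2-p^2/2\sigma^2},\qquad y=\frac{n_0}{(R\sigma)^3}\simeq\frac{n_0}{n_c}. \tag{9}
$$

Indeed, (2) is the operator product $y\,e^{-p^2/4\sigma^2}e^{-x^2/2R^2}e^{-p^2/4\sigma^2}$, which gives the norm bound. The trace limit follows by dominated convergence after successive momentum differences are rescaled by $R$.

For a general large source put $y=\max f$ and

$$
b_*=\max\Big\{0,\ \max\frac{\ln f}{\omega_0}\Big\},\qquad f_a^{(s)}=\frac{fe^{-s\omega_a}}{1-fe^{-s\omega_a}},
$$

$$
P(s)=-\sum_a\int\ln(1-fe^{-s\omega_a}),\qquad \mathcal E(s)=-P'(s)=\sum_a\int\omega_af_a^{(s)}\qquad(s>b_*).
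$$

Let $w_c=\mathcal E(b_*+0)$. Define $b$ by $\mathcal E(b)=w$ if $w<w_c$, and put $b=b_*$ otherwise. This value minimizes $sw+P(s)$ over $s\ge b_*$. The minimum $S(w)$ is concave, and hence continuous, for $w>0$.

**Proposition 2 (large source).** *Let $y\ne1$, and let $\Pi$ be any of the three projectors. For every continuous $\psi(\mathbf p)=O(\omega_\pm)$,*

$$
\frac1V\sum_{\text{charged pions}}\psi(\mathbf p_i)\ \to\ 2\int\psi f_\pm^{(b)} \tag{10}
$$

*in probability and in the mean.*

*The corresponding sum over neutral pions tends to $\int\psi f_0^{(b)}$, provided $\psi$ vanishes near the set $M$ of momenta at which $fe^{-b\omega_0}$ reaches 1. If $b>0$, then $H/V\to w$. In particular, for $y>1$ and $w>w_c$, the whole surplus energy $(w-w_c)V$ goes into neutral pions with momenta concentrated at $M$.*

The proof needs an estimate of the cost of isospin conservation.

**Lemma.** *Let $B=G^{1/2}e^{-s\omega}G^{1/2}$, where $\omega$ acts as $\omega_a$ on species $a$. Assume $\|B\|<1$ and put $\bar N=\operatorname{Tr}[B/(1-B)]$. Then*

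$$
\frac{1}{55(1+\bar N)^3}\le\frac{\operatorname{Tr}[e^{-sH}\Pi_{I=0}\Gamma(G)]}{\operatorname{Tr}[e^{-sH}\Gamma(G)]}\le1. \tag{11}
$$

*Proof.* The upper bound follows from (5). The singlet projector is the average of $\Gamma(O)$ over isospin rotations $O\in SO(3)$ [16]. The numerator is therefore $\int dO\,\det(1-BO)^{-1}$.

This integrand is positive. The complex conjugate of $\det(1-BO)$ is $\det(1-BO^{-1})$. A reflection in a plane containing the rotation axis and the $\pi^0$ axis commutes with $B$ and turns $O$ into $O^{-1}$. So the determinant is real. The same holds for $tB$ with $0\le t\le1$, and the determinant never vanishes, so it stays positive.

For a rotation angle $\vartheta$ one has $\|1-O\|\le\vartheta$, and hence

$$
\frac{\det(1-BO)}{\det(1-B)}=\det\Big[1+\frac{B}{1-B}(1-O)\Big]\le e^{\vartheta\bar N}.
$$

Restrict the integral to $\vartheta\le\vartheta_0=(1+\bar N)^{-1}$. This set has Haar measure $(\vartheta_0-\sin\vartheta_0)/\pi\ge\vartheta_0^3/20$, and $20e<55$. ∎

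*Proof of Proposition 2.* The standard Chernoff argument [17] is used in the following form. If $\limsup V^{-1}\ln\langle e^{tY}\rangle\le t\bar Y+o(t)$ for small $t$ of both signs, then $Y/V\to\bar Y$ in probability.

*Step 1: lower bound.* The claim is

$$
\liminf V^{-1}\ln Z(wV)\ge S(w). \tag{12}
$$

Suppose $0\le\tilde g\le g$ is an auxiliary source with $\limsup\|\tilde A_0(s)\|<1$ for $s>s_0\ge0$. Suppose also that $V^{-1}\ln\operatorname{Tr}[e^{-sH}\Gamma(\tilde G)]$ has a differentiable limit $\tilde P(s)$ there. Since $\bar N=O(V)$, the Lemma shows that inserting $\Pi_{I=0}$ does not change this limit.

Choose $s>s_0$ with $-\tilde P'(s)=w-\epsilon$, if such a value exists. In the singlet ensemble weighted by $e^{-sH}$, the ratio $H/V$ then lies in $[w-2\epsilon,w]$ with probability tending to one. Since $\Pi_{I=0}\Gamma(\tilde G)\le\Pi\Gamma(G)$,

$$
\liminf V^{-1}\ln Z(wV)\ge s(w-2\epsilon)+\tilde P(s). \tag{13}
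$$

For $y<1$, take $\tilde g=g$ and $s_0=0$. Then $\tilde P=P$ by (1) and (8), and (12) follows for $w\le w_c$ as $\epsilon\to0$. For larger $w$, the function $S$ is constant and $Z$ is nondecreasing.

For $y>1$, fix $0<s_0<b_*$. Put $A=A_0(s_0)$ and $\Lambda=\max(fe^{-s_0\omega_0})>1$. Flatten the top of the spectrum by setting

$$
\tilde g=g^{1/2}\,\chi\big(g^{1/2}e^{-s_0\omega_0}g^{1/2}\big)\,g^{1/2},\qquad\chi(t)=\min(1,1/t).
$$

For large $V$ this gives

$$
g/\|A\|\le\tilde g\le g,\qquad \tilde A\equiv\tilde A_0(s_0)=\min(A,1).
$$

Consequently $\|\tilde A_a(s)\|\le e^{-(s-s_0)m_0}$ for $s>s_0$. The series in (1), divided by $V$, is analytic and locally bounded in $\operatorname{Re}s>s_0$, uniformly in $V$. By Montel's theorem it converges to an analytic $\tilde P$ along a subsequence of any given sequence of volumes. This suffices for a bound on the lower limit.

By (8) and polynomial approximation, $A$ has at least $\mu V$ eigenvalues above 1, for some $\mu>0$. Also, for $\tau=s-s_0>0$,

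$$
\tilde A^{1/2}e^{-\tau\omega_0}\tilde A^{1/2}\ge\tilde A-\tau\|\omega_0^{1/2}A\,\omega_0^{1/2}\|\ge\tilde A-C\tau .
$$

The operator on the left has the same nonzero spectrum as $\tilde A_0(s)$. Hence $\tilde P(s)\ge-\mu\ln(C\tau)$, which diverges as $\tau\to0$. Since $\tilde P$ is convex, decreasing and nonnegative, $-\tilde P'$ takes every positive value, and (13) applies.

Put $\delta=\ln\Lambda/m_0$, so that $1/\Lambda\ge e^{-\delta\omega_a}$. From $\tilde g\ge g/\|A\|$ and (8) one obtains $s+\delta>b_*$ and $\tilde P(s)\ge P(s+\delta)$. The right side of (13) is therefore at least $S(w-2\epsilon)-\delta w$. Letting $\epsilon\to0$ and $s_0\to b_*$, so that $\delta\to0$, proves (12).

*Step 2: spectra.* Let $\Psi$ be the sum over charged pions in (10). By (5), for $s>b$,

$$
Z(W)\langle e^{t\Psi}\rangle_W\le e^{sW}\operatorname{Tr}[e^{-sH+t\Psi}\Gamma(G)].
$$

The mass difference enters at this point, through the strict inequality

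$$
\max\big(fe^{-b\omega_\pm}\big)<1 .
$$

For $b>0$ it holds because $\omega_\pm>\omega_0$ and the maximum is attained. For $b=0$ it holds because $y<1$. It persists when a small term $t\psi$ of either sign is added to the exponent.

Apply (1) and (8), divide by $Z(W)$ using (12), and let $s\downarrow b$. The result is

$$
\limsup\frac{\ln\langle e^{t\Psi}\rangle_W}{V}\le-2\int\ln\frac{1-fe^{-b\omega_\pm+t\psi}}{1-fe^{-b\omega_\pm}}=2t\int\psi f_\pm^{(b)}+O(t^2).
$$

This proves convergence in probability. Convergence in the mean follows from $|\Psi|\le CW$. For neutral pions the same argument applies when $\psi$ vanishes near $M$, since $fe^{-b\omega_0}$ is then bounded away from 1 on the support of $\psi$.

*Step 3: energy balance.* With $t=0$ the same bounds give

$$
\operatorname{Prob}(H\le W-\epsilon V)=\frac{Z(W-\epsilon V)}{Z(W)}\le e^{-b\epsilon V+o(V)} .
$$

Thus $H/V\to w$ for $b>0$, and the upper limit on $H$ acts as a conservation law. By Step 2, neither charged pions nor neutral pions away from $M$ carry the surplus $w-w_c$. ∎

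## 3. Results and discussion

From here on the source is Gaussian and the large-source limit is taken with $y\neq1$. Write $m=m_\pm$ and $\omega=\omega_\pm$. Let $\langle\cdot\rangle_u$ denote the average over the unsymmetrized spectrum, which is proportional to $e^{-p^2/2\sigma^2}$.

For $y>1$ one has $b_*=\ln y/m_0$ and $M=\{\mathbf 0\}$. When $w>w_c$, the condensate consists of $(w-w_c)V/m_0$ neutral pions at rest, up to $o(V)$.

**Charged yields.** Integrating $f_\pm^{(b)}$ over position gives the ratio of the charged spectrum to the unsymmetrized one:

$$
F(p)=\sum_{l\ge1}\frac{y^{l-1}}{l^{3/2}}\exp\Big[-\frac{(l-1)p^2}{2\sigma^2}-lb\,\omega\Big]. \tag{14}
$$

An additive yield with weight $\psi(p)$ is multiplied by $K[\psi]=\langle\psi F\rangle_u/\langle\psi\rangle_u$. Rescaling the momentum in each term gives

$$
K[\psi]=\frac1{\langle\psi\rangle_u}\sum_{l\ge1}\frac{y^{l-1}}{l^3}\Big\langle\psi(p/\sqrt l)\,e^{-lb\,\omega(p/\sqrt l)}\Big\rangle_u. \tag{15}
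$$

For $b=0$ and $\psi=1$, the first two terms are $1+y/8$, which is the formula of [8].

Let $\psi\geq 0$ be nondecreasing. For $y<1$, Eq. (15) gives $K<\zeta(3)\approx1.202$. The charged multiplicity approaches this factor when $y\uparrow1$ and $w\ge w_c$.

For $y>1$, use $b\ge b_*$ and the inequality $l[\omega(p/\sqrt l)-m_0]\ge\omega(p)-m_0$. The latter follows from $\omega-m=p^2/(\omega+m)$ and $m>m_0$. The $l$-th term of the sum is then at most $l^{-3}\langle\psi\,y^{-\omega/m_0}\rangle_u$. Chebyshev's integral inequality for oppositely monotone functions gives

$$
\boxed{\;K[\psi]\le\zeta(3)\,\frac{\langle\psi\,y^{-\omega/m_0}\rangle_u}{\langle\psi\rangle_u}\le\zeta(3)\,\langle y^{-\omega/m_0}\rangle_u<\frac{\zeta(3)}{y}\;} \tag{16}
$$

for *every* available energy. For $w\ge w_c$ the first bound is accurate to within the factor $\zeta(3)$, as the term $l=1$ shows. A source with $y>\zeta(3)$ thus emits fewer charged pions than it would without symmetrization.

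Since $\omega\ge p$, a closed-form bound is $K\le\zeta(3)\,h(\sigma\ln y/m_0)$, where

$$
h(x)=(1+x^2)\,e^{x^2/2}\operatorname{erfc}(x/\sqrt2)-\sqrt{2/\pi}\,x .
$$

The parameters used for nuclei in [8] correspond to $\sigma\approx0.3$ GeV. For $\sigma=0.3$ GeV the bound, rounded upward, is as follows.

| $y$ | 1.06 | 1.1 | 1.5 | 2 |
|---|---|---|---|---|
| $K$ is at most | 0.99 | 0.87 | 0.34 | 0.17 |

The same estimate holds for the uncondensed neutral pions. It therefore also bounds $w_c/w_u$, where $w_u=\int(2\omega+\omega_0)f$ is the energy of the unsymmetrized source. At $y=2$ and $w=w_u$, at least 83% of the energy is in the neutral condensate.

**Muon yield.** In a fireball with Lorentz factor $\gamma\gg1$, a pion has laboratory energy $\gamma p_+$, where $p_+=\omega+p_z$. For a central fireball at $10^{17}$ eV per nucleon, $\gamma\approx7\times10^3$. Even a charged pion at rest in the fireball then has about 1 TeV, and it starts a subshower instead of decaying to one muon.

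In the Heitler–Matthews description, a subshower of energy $E$ yields a muon number proportional to $E^\beta$, with $\beta\approx0.9$, and neutral pions yield none [18]. Averaging $p_+^\beta$ over directions gives the weight

$$
\psi_\mu=m^\beta\,\frac{\sinh[(1+\beta)\eta]}{(1+\beta)\sinh\eta},\qquad p=m\sinh\eta .
$$

The muon gain $K_\mu=K[\psi_\mu]$ is independent of $\gamma$. For $0<\beta<1$, the function $\psi_\mu$ increases with $p$, so (16) applies. Also $\psi_\mu\le\omega^\beta$ by concavity, and $\psi_\mu/\omega\propto\sinh[(1+\beta)\eta]/\sinh2\eta$ decreases.

It remains to bound the gain near and below the threshold.

**Proposition 3.** *If symmetrization does not add energy to the fireball, $w\le w_u$, then for all $\sigma$ and $y\ne1$*

$$
K_\mu-1\le[\zeta(3)-1]\Big[1.87\,(1-\beta)\,\beta^{\beta/(1-\beta)}+\frac{\Delta m}{3m}\Big]. \tag{17}
$$

*Proof.* Split (14) as $F=e^{-b\omega}+F_2$. Since $y^{l-1}e^{-lb\omega}\le1$, one has $F_2\ge0$ and $\langle F_2\rangle_u\le\zeta(3)-1$.

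Put $\Omega=(2\omega+\omega_0)/3$, so that $\omega-\Delta m/3\le\Omega\le\omega$. The relations $f_0^{(b)}\ge f_\pm^{(b)}$ and $\mathcal E(b)\le w_u$ give $\langle\Omega(F-1)\rangle_u\le0$. For any $k\ge0$, therefore,

$$
\langle\psi_\mu(F-1)\rangle_u\le\langle(\psi_\mu-k\Omega)F_2\rangle_u-\langle(\psi_\mu-k\omega)(1-e^{-b\omega})\rangle_u. \tag{18}
$$

Both $\psi_\mu/\omega$ and $(1-e^{-b\omega})/\omega$ are nonincreasing. By Chebyshev's inequality with weight $\omega^2$, the last average in (18) is nonnegative whenever

$$
k\le k_0\equiv\langle\omega\psi_\mu\rangle_u/\langle\omega^2\rangle_u .
$$

Jensen's inequality with weight $\omega p_+$ gives $k_0\ge(\langle\omega p_+^2\rangle_u/\langle\omega^2\rangle_u)^{\beta-1}$. By isotropy, the Cauchy–Schwarz inequality and the Gaussian moments,

$$
\frac{\langle\omega p_+^2\rangle_u}{\langle\omega^2\rangle_u}\le\frac43\sqrt{\frac{\langle\omega^4\rangle_u}{\langle\omega^2\rangle_u}}\le\frac43\sqrt{m^2+5\sigma^2}\equiv E_* .
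$$

Thus $k=E_*^{\beta-1}$ is allowed. Maximizing $\omega^\beta-k\omega$ over $\omega$ gives

$$
\psi_\mu-k\Omega\le k\big[(1-\beta)\beta^{\beta/(1-\beta)}E_*+\Delta m/3\big].
$$

Chebyshev's inequality with weight $\omega$ gives $\langle\psi_\mu\rangle_u\ge k_0\langle\omega\rangle_u\ge k\langle\omega\rangle_u$. By convexity, $\langle\omega\rangle_u\ge\sqrt{m^2+8\sigma^2/\pi}$. Hence $E_*/\langle\omega\rangle_u\le\frac43\sqrt{5\pi/8}<1.87$ and $\langle\omega\rangle_u\ge m$. Dividing (18) by $\langle\psi_\mu\rangle_u$ proves (17). ∎

For $\beta=0.9$ this gives $K_\mu<1.018$.

Iron and proton showers differ in muon number by the factor $56^{1-\beta}$ [18]. Suppose that a fireball of the first interaction supplies a share $x\le1$ of the muons before symmetrization. The shift of the $z$-scale is then

$$
\Delta z=\frac{\ln[1+x(K_\mu-1)]}{(1-\beta)\ln56}.
$$

For $0.85\le\beta\le0.95$ one has $\beta^{\beta/(1-\beta)}<0.4$. With $\Delta m/3m<0.011$, Eqs. (16) and (17) yield

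$$
\boxed{\;\Delta z<0.05\quad\text{for }w\le w_u,\qquad \Delta z<0\quad\text{for }y>\zeta(3).\;} \tag{19}
$$

For several fireballs at different rapidities, the total gain is a weighted mean of the individual gains. The first bound therefore holds even if they make up the entire event. Neither bound depends on the temperature, the wave-packet width or a parametrization of the multiplicity.

The neutrality of the condensate is essential here. With equal masses, a fully condensed source would put two thirds of its energy, on average, into charged pions at rest. This would give $K_\mu\ge(\langle\omega\rangle_u/m)^{1-\beta}$. For $\sigma=0.3$ GeV and $x=1$ the shift would be $\Delta z>0.31$, inside the range discussed in [8]. Energy conservation alone therefore does not exclude the mechanism.

**Limits of validity.** The results concern the pion-laser model, which omits resonance decays and interactions between pions. Such interactions could matter in a dense condensate. Muons from photoproduction are neglected, and (19) refers to one generation of the cascade, the nuclear collision.

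Equations (14)–(19) are large-source limits. Their rate of convergence has not been bounded, and finite-size rounding is expected near $y=1$. Proposition 1 gives an indication for realistic sizes. With $R=7$ fm and $\sigma=0.3$ GeV one has $n_c\approx1.4\times10^3$, and (7) is below $51/\ln\lambda$. At $n_0=2n_c$, no charged mode holds more than 74 pions on average, even as $W\to\infty$. By comparison, the energy of the unsymmetrized source already suffices for about $3\times10^4$ neutral pions at rest.

## 4. Conclusions

Energy conservation makes the pion-laser model well defined above its critical multiplicity, where the dilute-gas estimate does not apply. The lighter pion reaches the lasing condition first and absorbs the surplus energy. This has been proved for sources of any size at large available energy. For large sources it has been proved at any energy density above the condensation threshold, with or without exact conservation of charge and isospin in production.

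For the Gaussian source in the large-source limit, the greatest possible gain in charged multiplicity is $\zeta(3)$. Above threshold the charged-pion and muon yields are at most $\zeta(3)n_c/n_0$ times their unsymmetrized values. At unchanged fireball energy, the shift of the muon scale from the first interaction is below $0.05$, compared with the values $0.2$–$1.0$ that BEC was proposed to help explain.

Within this model, a developed pion condensate converts hadronic energy into photons and lowers the muon yield of its fireball. Its signature is a cluster of neutral pions with nearly equal velocities.
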